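\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[Optimal domains for rough elliptic operators]{Optimal domains for rough elliptic operators:\\ boundary structure and higher eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize Dirichlet eigenvalues of an elliptic operator with bounded, measurable coefficients under a volume constraint. For the first eigenvalue, every optimal domain satisfies interior and exterior density estimates and has a free boundary of dimension $d-1$. Its eigenfunction is comparable to $\delta G(\delta)$, where $\delta$ is the distance to the free boundary and $G$ is nondecreasing with $G(r)\le CG(r^2)$. For almost every volume the growth is linear and the perimeter is locally finite. However, every such $G$ occurs for some operator and some volume, so both properties fail in general. We also prove that the $k$th eigenvalue has an open minimizer for all coefficients and volumes if and only if $k\le 2$.
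\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^d$, $d\ge2$, be a bounded connected open set, and let $L=-\nabla\cdot(A(x)\nabla\,\cdot)$. We assume only that $A$ belongs to the class $M_{\theta,\Theta}(B)$ of measurable symmetric matrices with $\theta I\le A\le\Theta I$, where $\theta>0$. Writing $\lambda_k^A(\Omega)$ for the $k$th Dirichlet eigenvalue of $L$ in $\Omega$, we study the minimization of $\lambda_k^A$ over
\[
\mathcal C_m:=\{\Omega\subset B \text{ open},\ |\Omega|=m\},\qquad 0<m<|B|.
\]

Snelson and Teixeira \cite{ST} proved that $\lambda_1^A$ has a minimizer in $\mathcal C_m$, and that its eigenfunction is locally H\"older continuous and grows at most linearly from the free boundary. They left open whether the growth is also at least linear, whether density estimates hold, and more broadly whether the optimal boundary has any regularity in a discontinuous medium. We answer these questions. The density estimates always hold. Linear growth from below holds for almost every $m$, but not for every $m$, and we determine exactly which rates can replace it. We also find the range of $k$ for which their existence theorem is true.

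\subsection{Main results}
Let $\E(v,w)=\int_B A\nabla v\cdot\nabla w\dd x$, $\E(v)=\E(v,v)$, and $V(v)=|\{v\ne0\}|$. Set
\[
\ell(m):=\inf\{\E(v): v\in H^1_0(B),\ \|v\|_2=1,\ V(v)\le m\}.
\]
A nonnegative minimizer $u$ is called an \emph{optimal eigenfunction}. Given $u$, we write
\[
\Omega=\{u>0\},\qquad \Gamma=\partial\Omega\cap B,\qquad \delta(y)=\dist(y,\Gamma).
\]
The notation $f\approx g$ means $cg\le f\le Cg$. A \emph{gauge} is a bounded nondecreasing function $G:(0,\infty)\to(0,\infty)$ such that, for some $C_0\ge2$,
\begin{equation}\label{e:gauge}
G(r)\le C_0\,G(r^2),\qquad 0<r<1.
\end{equation}
Constants are gauges, as are functions equal to $|\log r|^{-\gamma}$ near $0$, with $\gamma>0$. Positive powers of $r$ are not.

\begin{theorem}\label{t:main}
Let $A\in M_{\theta,\Theta}(B)$ and $0<m<|B|$. Optimal eigenfunctions exist. Each one, $u$, is locally H\"older continuous in $B$, and H\"older continuous in $\overline B$ if $B$ is Lipschitz. The set $\Omega$ is open and connected and minimizes $\lambda_1^A$ over $\mathcal C_m$, and every minimizer agrees a.e.\ with a set of this form.

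Moreover, there is a gauge $G$, with $c|\log r|^{-\gamma}\le G(r)\le C$ for $r\le\frac12$, such that the following hold whenever $x\in\Gamma$, $r\le r_0$, and $B_{40r}(x)\subset B$.
\begin{enumerate}
\item[(a)] $u\approx\delta\,G(\delta)$ in $\Omega\cap B_r(x)$.
\item[(b)] Each of $B_r(x)\cap\Omega$ and $B_r(x)\setminus\overline\Omega$ contains a ball of radius $cr$.
\item[(c)] $|\{\delta<s\}\cap B_r(x)|\approx s\,r^{d-1}G(r)/G(s)$ for $0<s\le r$, and $\Gamma\cap B_r(x)$ has Hausdorff and Minkowski dimension $d-1$.
\end{enumerate}
The constants $c,C,C_0,\gamma,r_0$ depend only on $d,\theta,\Theta,B,m$, locally uniformly in $m$.
\end{theorem}

Whether the growth is linear is therefore decided by one number, $G(0+)$, for the whole free boundary.

\begin{theorem}\label{t:ae}
In the setting of Theorem \ref{t:main}:
\begin{enumerate}
\item[(a)] If $G(0+)>0$, then $u\approx\delta$ in $\Omega\cap B_r(x)$ and $\mathcal H^{d-1}(\Gamma\cap B_r(x))\approx r^{d-1}$, with constants depending also on $G(0+)$. The set $\Omega$ has locally finite perimeter in $B$, and $\Gamma$ is rectifiable. If $G(0+)=0$, then $u=o(\delta)$ at every point of $\Gamma$, and $\Omega$ has infinite perimeter in every ball centered on $\Gamma$.
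\item[(b)] For each $A$ and almost every $m$, all optimal eigenfunctions have $G(0+)>0$.
\end{enumerate}
\end{theorem}

The next result shows that Theorem \ref{t:main} is sharp, and that exceptional volumes do occur in Theorem \ref{t:ae}(b).

\begin{theorem}\label{t:sharp}
For every $B$ and every gauge $G$, there are a bounded, uniformly elliptic $A$ and a volume $m$ for which the optimal eigenfunction $u$ is unique, $\Omega\Subset B$, and $u\approx\delta\,G(\delta)$ in $\Omega$.
\end{theorem}

Finally, we turn to higher eigenvalues.

\begin{theorem}\label{t:higher}
\begin{enumerate}
\item[(a)] For every $A\in M_{\theta,\Theta}(B)$ and $0<m<|B|$, $\lambda_2^A$ has a minimizer in $\mathcal C_m$.
\item[(b)] For every $B$ and $k\ge3$, there are a bounded, uniformly elliptic $A$ and a volume $m$ such that $\lambda_k^A$ has no minimizer in $\mathcal C_m$.
\end{enumerate}
\end{theorem}

After a dilation, the examples have $m=1$, which is the normalization in \cite{ST}.

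\subsection{Related work}
Quasi-open minimizers exist for every $k$, by Buttazzo--Dal Maso \cite{BDM}. For $k=1$, the optimal boundary was studied by Brian\c con--Lamboley \cite{BL} for the Laplacian and by Wagner \cite{W} for Lipschitz coefficients. Trey \cite{Trey1,Trey2} treated $\lambda_1+\dots+\lambda_k+\Lambda|\Omega|$ with H\"older coefficients.

For measurable coefficients, the closest work apart from \cite{ST} is that of dos Prazeres--Teixeira \cite{dPT}. For the Bernoulli functional with no volume constraint, they proved two-sided linear growth, interior density, and a bound $d-\varsigma$ on the dimension of the free boundary. There the price of volume is a given positive constant. Under a constraint this price is a Lagrange multiplier, and Theorem \ref{t:sharp} shows that it can vanish. Feldman \cite{F} discusses the gap between constrained and penalized problems in periodic media.

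For higher eigenvalues of the Laplacian, see \cite{Bu,MP} for existence in $\R^d$, \cite{BMPV,KL} for regularity, and \cite{MTV} for $\lambda_2$ in a box.

\subsection{Proof summary}
Without regularity of $A$ we cannot use domain variations. We rely on two other competitors. One fills a ball by solving the equation there, as in Alt--Caffarelli \cite{AC}. The other truncates $u$, and the volume it frees is estimated by an isoperimetric inequality, as in Brian\c con--Hayouni--Pierre \cite{BHP}. Trading volume between different parts of the boundary goes back to \cite{AAC}.

The main observation is that the two operations act on different scales. Filling a ball of radius $r$ uses volume $r^d$. That volume can be recovered by truncating in many balls of the much smaller radius $r^{3/2}$, spread along the boundary. Comparing the energies gives \eqref{e:gauge}. This is enough to run De Giorgi iterations with no lower bound on the multiplier.

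In the examples we prescribe the eigenfunction and its flux, and read off $A$. This device was used for Green functions by David--Mayboroda \cite{DM} and Perstneva \cite{P}, and the use of quasiconformal maps to produce singular examples goes back to \cite{CFK}. We then obtain global minimality by making $A$ large outside the domain. For Theorem \ref{t:higher}(b), we open a dense family of small holes along a nodal surface. Related zero sets were constructed for two-phase almost-minimizers in \cite{DEST}.

\subsection{Open questions}
Our examples are discontinuous and have a large ratio $\Theta/\theta$. We do not know whether $G(0+)=0$ is possible for continuous $A$. Theorem \ref{t:higher}(b) does not address the Laplacian. We also do not study how $\Gamma$ meets $\partial B$.

\subsection{Organization of the paper}
Section \ref{s:comp} introduces the competitors. Sections \ref{s:holder} and \ref{s:growth} prove Theorem \ref{t:main}. Sections \ref{s:ae}, \ref{s:sharp}, and \ref{s:higher} prove Theorems \ref{t:ae}, \ref{t:sharp}, and \ref{t:higher}.

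\section{Local competitors}\label{s:comp}

Suprema are essential suprema, and functions in $H^1_0(B)$ are extended by zero. We fix the subcritical Sobolev exponent $q=2+2/d$ and put $\sigma=1-2/q$. The standard estimates for weak solutions and subsolutions that we use are in \cite[Chapter 8]{GT}. We also use De Giorgi's iteration \cite[Lemma 7.1]{Gi} in the following form. If $f\ge0$ is nondecreasing, $\beta>0$, and
\begin{equation}\label{e:DG}
f(s')\le K\Big(\frac r{s-s'}\Big)^{p}f(s)^{1+\beta}\qquad\text{for } r\le s'<s\le2r,
\end{equation}
then $f(r)=0$, provided that $Kf(2r)^\beta\le c(p,\beta)$.

Given $\lambda>0$, let $Q(v,w)=\E(v,w)-\lambda\int vw$ and $Q(v)=Q(v,v)$. We call $u\in H^1_0(B)$ a \emph{ground state} if $u\ge0$, $\|u\|_2=1$, and
\[
Q(u,\phi)=0\quad\text{for all $\phi\in H^1_0(B)$ vanishing a.e.\ on } Z:=\{x\in B:u(x)=0\}.
\]
In this section $u$ is any ground state, and constants depend on $d,\theta,\Theta,B$ and an upper bound for $\lambda$. Note that $Q(u)=0$. If $v-u$ and $v'-u$ have disjoint supports, then
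\begin{equation}\label{e:add}
Q(v+v'-u)=Q(v)+Q(v'),\qquad V(v+v'-u)=V(v)+V(v')-V(u).
\end{equation}

Let $0\le\eta\in C_c^\infty(B)$ and $t>0$. Testing with $\min(u,t\eta)$ gives
\begin{equation}\label{e:layer}
\frac1t\int_{\{u<t\eta\}}A\nabla u\cdot\nabla u\le\lambda\int u\eta-\int_{\{u\ge t\eta\}}A\nabla u\cdot\nabla\eta .
\end{equation}
Letting $t\to0$, we find $Q(u,\eta)\le0$. Thus $\mu:=\lambda u-Lu$ is a nonnegative Radon measure in $B$, and $\|u\|_\infty\le C$. In any ball where $Z$ has measure zero, $u$ is a positive, locally H\"older continuous solution of $Lu=\lambda u$. Testing with $\eta^2u$ and $(1-\eta)^2u$ gives
\begin{equation}\label{e:IMS}
Q(\eta u)=Q((1-\eta)u)=\int u^2A\nabla\eta\cdot\nabla\eta .
\end{equation}

Fix $R>0$ so small that $Q(\phi)\ge\frac\theta2\int|\nabla\phi|^2$ whenever $\phi$ is supported in a ball of radius at most $R$. For concentric balls $B_{s'}\subset B_s\subset B$ with $s'<s\le R$, \eqref{e:IMS} and the H\"older and Sobolev inequalities give
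\begin{equation}\label{e:cacc}
\int_{B_{s'}}|\nabla u|^2\le\frac C{(s-s')^2}\int_{B_s}u^2,\qquad
\int_{B_{s'}}u^2\le\frac{Cs^2}{(s-s')^2}\Big(\frac{|B_s\setminus Z|}{s^d}\Big)^{\sigma}\int_{B_s}u^2 .
\end{equation}

The \emph{filling} of $u$ in $B_s=B_s(x)\subset B$, $s\le R$, is the minimizer $u_s$ of $Q$ over $u+H^1_0(B_s)$. It solves $Lu_s=\lambda u_s$ in $B_s$. For $\phi=(u-u_s)_+$ we have $Q(\phi)=Q(u,\phi)\le0$, so $u_s\ge u$. If $R$ is small, the maximum principle gives $\sup_{B_s}u_s\le2\sup_{B_s}u$. Since $Q(u_s,u_s-u)=0$, we also have
\begin{equation}\label{e:fillid}
-Q(u_s)=Q(u_s-u)=-Q(u,u_s-u).
\end{equation}

\begin{lemma}\label{l:fill}
Let $B_{4r}(x)\subset B$ and $4r\le R$. Put $M=\sup_{B_r(x)}u$ and $z(s)=r^{-d}|Z\cap B_s(x)|$.
\begin{enumerate}
\item[(a)] There is $p>0$ such that, for $2r\le s'<s\le4r$ and $\tau=(s-s')/r$,
\[
-Q(u_s)\ge c\,\tau^{2p}M^2r^{d-2}z(s')^{1-\sigma}.
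\]
\item[(b)] If $z(2r)>0$ and $-Q(u_s)\le\Lambda|Z\cap B_s|$ for all $s\in[2r,4r]$, then $M^2\le C\Lambda r^2z(4r)^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Harnack's inequality, along chains of at most $C\log(4/\tau)$ balls, gives $u_s\ge c\tau^pM$ in $B_{s'}$. Hence $u_s-u\ge c\tau^pM$ on $Z\cap B_{s'}$. By \eqref{e:fillid} and the Sobolev inequality,
\[
-Q(u_s)\ge c\,r^{d-2-2d/q}\|u_s-u\|_q^2,
\]
and (a) follows. In case (b), with $M>0$, we obtain
\[
z(s')\le C(\Lambda r^2/M^2)^{q/2}\tau^{-pq}z(s)^{q/2}.
\]
Since $z(2r)>0$, \eqref{e:DG} forces $(\Lambda r^2/M^2)^{q/2}z(4r)^{q/2-1}\ge c$, which is the claim.
\end{proof}

We say that a ball is \emph{$\kappa$-balanced} if $Z$ and its complement each occupy at least a fraction $\kappa$ of it. In such a ball we can free volume at a controlled cost.

\begin{lemma}\label{l:cut}
Let $B_{3\rho}(y)\subset B$, $3\rho\le R$, and $M=\sup_{B_{3\rho}(y)}u$. Let $\eta$ be a standard cutoff for $B_\rho(y)$ in $B_{2\rho}(y)$, and let $\psi=\min(u,t\eta)$ with $t>0$. Then
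\begin{equation}\label{e:cut}
Q(u-\psi)\le\E(\psi)\le C(tM+t^2)\rho^{d-2}.
\end{equation}
If $B_\rho(y)$ is $\kappa$-balanced and $0\le h\le c_\kappa\rho^d$, then there is $v$ with $0\le v\le u$, $v=u$ outside $B_{2\rho}(y)$, and
\[
V(v)\le V(u)-h,\qquad Q(v)\le C_\kappa(M/\rho)^2h .
\]
\end{lemma}

\begin{proof}
By \eqref{e:layer} and \eqref{e:cacc}, $\int_{\{u<t\eta\}}|\nabla u|^2\le CtM\rho^{d-2}$. Since $Q(u-\psi)=Q(\psi)$, this gives \eqref{e:cut}.

Now let $t\le M$. The function $v=u-\psi$ vanishes on $E=\{0<u\le t\}\cap B_\rho(y)$. We claim that $|E|\ge c_\kappa\rho^dt/M$. This is clear if $|E|\ge\kappa|B_\rho|/2$. Otherwise $\min(u,t)$ takes each of the values $0$ and $t$ on a fraction at least $\kappa/2$ of the ball. The $L^1$ Poincar\'e inequality then gives
\[
c\,t\rho^{d-1}\le\int_E|\nabla u|\le C|E|^{1/2}(tM\rho^{d-2})^{1/2},
\]
and the claim follows. Take $t=Mh/(c_\kappa\rho^d)$.
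\end{proof}

\section{H\"older continuity}\label{s:holder}

Optimal eigenfunctions exist by the direct method, since $V$ is lower semicontinuous under a.e.\ convergence and we may replace $v$ by $|v|$. Until the end of Section \ref{s:ae}, $u$ is an optimal eigenfunction and $\lambda=\ell(m)$. Constants are uniform for $m$ in a fixed compact interval $\mathcal I\subset(0,|B|)$. Minimality says that
\begin{equation}\label{e:min}
Q(v)\ge0\qquad\text{whenever } v\in H^1_0(B) \text{ and } V(v)\le m.
\end{equation}
In particular, $u$ is a ground state. Also $V(u)=m$. Otherwise \eqref{e:min} would allow all perturbations with small support, so $u$ would solve $Lu=\lambda u$ in $B$ and be positive there.

We first show that there are many balanced balls at every scale, away from any given point.

\begin{lemma}\label{l:balanced}
After decreasing $R$, there are $\kappa,\rho_0>0$ with the following property. For every $x\in\R^d$ and $\rho\le\rho_0$, there are $N\ge\max(2,c\rho^{1-d})$ $\kappa$-balanced balls $B_\rho(y_i)$ such that the balls $B_{20\rho}(y_i)$ are disjoint and lie in $B\setminus B_R(x)$.
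\end{lemma}

\begin{proof}
Choose a constant $0<m_0\le\frac12\min(m,|B|-m,\|u\|_\infty^{-2})$. Choose smooth connected open sets $U'\Subset U\Subset B$ with $|B\setminus U'|\le m_0$. Let $f(y)=|\Omega\cap B_\rho(y)|/|B_\rho|$, so that $|\nabla f|\le C/\rho$. For small $\rho$, both $\int_Uf$ and $\int_U(1-f)$ are at least $m_0$. With $\kappa=m_0/(4|B|)$, each of the sets $\{f\ge\kappa\}$ and $\{f\le1-\kappa\}$ therefore has measure at least $3m_0/4$ in $U$.

Let $W=\{y\in U\setminus B_{2R}(x):\kappa\le f(y)\le1-\kappa\}$. We claim that $|W|\ge c\rho$. We may assume that $|W|$ and $|B_{3R}|$ are at most $m_0/4$. Let $\chi$ be a Lipschitz function equal to $0$ on $[0,\kappa]$ and to $1$ on $[1-\kappa,1]$. Let $\zeta$ be a cutoff equal to $0$ in $B_{2R}(x)$ and to $1$ outside $B_{3R}(x)$. Then $\zeta\chi(f)$ takes each of the values $0$ and $1$ on a subset of $U$ of measure at least $m_0/4$. By the Poincar\'e inequality in $U$,
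\[
c\le\int_U|\nabla(\zeta\chi(f))|\le C|W|/\rho+CR^{d-1},
\]
with $c,C$ independent of $R$. Fixing $R$ small proves the claim. Now take for $\{y_i\}$ a maximal $40\rho$-separated subset of $W$.
\end{proof}

\begin{lemma}\label{l:exchange}
With $x,\rho,y_i$ as in Lemma \ref{l:balanced}, let $S=\rho^{-1}\max_i\sup_{B_{3\rho}(y_i)}u$. There is $c_1>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For $0\le h\le c_1\rho$ there is $v$ with $v=u$ in $B_R(x)$, $|v-u|\le S\rho$, $V(v)\le m-h$, and $Q(v)\le CS^2h$.
\item[(b)] If $B_{4r}(x)\subset B$, $4r\le R$, $|B_{4r}|\le c_1\rho$, and $|Z\cap B_{2r}(x)|>0$, then
\[
\sup_{B_r(x)}u\le CSr\big(r^{-d}|Z\cap B_{4r}(x)|\big)^{\sigma/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Lemma \ref{l:cut} to free volume $h/N$ near each $y_i$, and add the results by \eqref{e:add}. For (b), let $u_s$ be the filling in $B_s(x)$, $s\le4r$, and take $v$ from (a) with $h=|Z\cap B_s(x)|$. Applying \eqref{e:min} to $u_s+v-u$ gives $-Q(u_s)\le CS^2|Z\cap B_s(x)|$. Now use Lemma \ref{l:fill}(b).
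\end{proof}

From now on, $r_0$ denotes a small positive constant which may decrease from line to line.

\begin{proposition}\label{p:holder}
The first paragraph of Theorem \ref{t:main} holds. Moreover, if $x\in\Gamma$, then $|Z\cap B_r(x)|>0$ for all $r>0$, and $\sup_{B_r(x)}u\le Cr$ whenever $B_{4r}(x)\subset B$.
\end{proposition}

\begin{proof}
Let $Z^*$ be the set of $x\in B$ such that $|Z\cap B_r(x)|>0$ for all $r$. In the open set $B\setminus Z^*$, $u$ is a positive continuous solution. Lemma \ref{l:exchange}(b) with $\rho=\rho_0$ gives $\sup_{B_r(x)}u\le Cr$ for $x\in Z^*$, $r\le r_0$, and $B_{4r}(x)\subset B$. For $r>r_0$ this bound is trivial. Hence $u$ has a continuous representative with $Z=Z^*$, and $\Omega$ is open.

In each compact subset of $B$ we now have $u\le C\dist(\cdot,\partial\Omega)$. Together with the De Giorgi--Nash estimate in the balls $B_{\dist(y,\partial\Omega)}(y)$, $y\in\Omega$, this gives local H\"older continuity. If $B$ is Lipschitz, then $u$ lies below the solution $\bar u\in H^1_0(B)$ of $L\bar u=\lambda\|u\|_\infty$, which is H\"older continuous in $\overline B$ \cite[Theorem 8.29]{GT}. Then $u\le C\dist(\cdot,\partial\Omega)^\alpha$ throughout $\Omega$ for some $\alpha>0$, and the same argument is global.

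Since $u\in H^1_0(B)$ is continuous in $B$, it belongs to $H^1_0(\Omega)$. So $\lambda_1^A(\Omega)=\ell(m)$, and $\Omega$ is a minimizer. The restriction of $u$ to a component of $\Omega$ is optimal after normalization, so that component has measure $m$. Thus $\Omega$ is connected. Finally, a normalized nonnegative first eigenfunction of any minimizer is optimal, so it is positive on a set of measure $m$.
\end{proof}

\section{Growth at boundary points}\label{s:growth}

Iterating \eqref{e:gauge} shows that every gauge satisfies
\begin{equation}\label{e:log}
G(r)\le C_0\Big(\frac{\log s}{\log r}\Big)^{\gamma}G(s),\qquad 0<s\le r\le\tfrac12,\quad\gamma=\log_2C_0 .
\end{equation}
We use two consequences repeatedly. For bounded $r$ and fixed $c,a>0$,
\begin{equation}\label{e:slow}
G(cr^a)\approx G(r),\qquad\text{and}\qquad G(r)\le C(r/s)^{1/4}G(s)\quad\text{for } s\le r .
\end{equation}

For our optimal eigenfunction, define
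\[
G(r):=\sup\Big\{s^{-1}\sup_{B_s(x)}u\ :\ x\in\Gamma,\ 0<s\le r,\ B_{4s}(x)\subset B\Big\}.
\]
This function is positive and nondecreasing, and $G\le C$ by Proposition \ref{p:holder}. By definition,
\begin{equation}\label{e:upper}
u(y)\le\delta(y)\,G(\delta(y))\qquad\text{if } y\in\Omega \text{ and } 5\delta(y)\le\dist(y,\partial B).
\end{equation}
A balanced ball meets $\Gamma$, so in Lemma \ref{l:exchange} we have $S\le4G(4\rho)$.

\begin{lemma}\label{l:gauge}
$G$ is a gauge, and $G(r)\ge c|\log r|^{-\gamma}$ for $r\le\frac12$. If $x\in\Gamma$, $r\le r_0$, and $B_{4r}(x)\subset B$, then
\begin{equation}\label{e:key}
\sup_{B_r(x)}u\le C\,G(r^{3/2})\,r\,\big(r^{-d}|Z\cap B_{4r}(x)|\big)^{\sigma/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $4\rho=r^{3/2}$. Since $d\ge2$, we have $|B_{4r}|\le c_1\rho$ for small $r$, so Lemma \ref{l:exchange}(b) gives \eqref{e:key}. Applying \eqref{e:key} at all radii up to $r$, we get $G(r)\le CG(r^{3/2})$. Using this twice gives \eqref{e:gauge} for $r\le r_0$.

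It remains to show that $G(r_0^2)\ge c$. This extends \eqref{e:gauge} to all $r<1$, and the lower bound then follows from \eqref{e:log}. The set $U$ in the proof of Lemma \ref{l:balanced} meets $Z$. Since $\int_Uu^2\ge\frac12$, it also contains a point $y_0$ with $u(y_0)\ge c$. Join $y_0$ to $Z$ by a chain of at most $C$ points of $U$, with steps at most $r_0^2/4$. Let $y$ be the first of these points within distance $r_0^2$ of $Z$. Harnack's inequality gives $u(y)\ge c$, and \eqref{e:upper} gives $G(r_0^2)\ge c$.
\end{proof}

The next lemma says that extra volume can always be spent at the rate $G^2$.

\begin{lemma}\label{l:spend}
There is $h_0>0$ such that, for $x\in\R^d$ and $0<h\le h_0$, there is $v$ with $u\le v\le C$, $v=u$ in $B_R(x)$, $V(v)\le m+h$, and $Q(v)\le-cG(h)^2h$.
\end{lemma}

\begin{proof}
Define $\rho$ by $|B_{12\rho}|=h$, and take the balls of Lemma \ref{l:balanced}. Fix $0<\eps<1$ with $|B_{4\eps}|\le c_\kappa$. Choose $x'\in\Gamma$ and $r\le\eps\rho$ with $B_{4r}(x')\subset B$ and $\sup_{B_r(x')}u\ge\frac12G(\eps\rho)r$. Since $N\ge2$, one of the points $y=y_i$ has $B_{3\rho}(y)\cap B_{4r}(x')=\emptyset$. Let $M=\sup_{B_{3\rho}(y)}u$.

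By Lemma \ref{l:cut}, the volume used by a filling $u_s$ in $B_s(x')$, $s\le4r$, can be freed inside $B_{2\rho}(y)$. So \eqref{e:min} gives $-Q(u_s)\le C(M/\rho)^2|Z\cap B_s(x')|$. By Lemma \ref{l:fill}(b), $\sup_{B_r(x')}u\le CrM/\rho$. Therefore $M\ge c\rho\,G(\eps\rho)\ge c\rho\,G(h)$.

Let $v$ be the filling in $B_{12\rho}(y)$. Since $|Z\cap B_\rho(y)|\ge c\rho^d$, Lemma \ref{l:fill}(a) gives $-Q(v)\ge cM^2\rho^{d-2}\ge cG(h)^2h$.
\end{proof}

\begin{lemma}\label{l:nondeg}
If $x\in\overline\Omega$, $r\le r_0$, and $B_r(x)\subset B$, then $\sup_{B_r(x)}u\ge c\,G(r)r$.
\end{lemma}

\begin{proof}
Put $a(s)=r^{-d}|\Omega\cap B_s(x)|>0$ and $e(s)=G(r)^{-2}r^{-d-2}\int_{B_s(x)}u^2$. Let $r/2\le s''<s\le r$, $s'=(s+s'')/2$, and $\tau=(s-s'')/r$. Let $\eta$ be a cutoff for $B_{s'}$ in $B_s$.

The function $(1-\eta)u$ frees at least the volume $h=r^da(s')$. Spend this volume by Lemma \ref{l:spend}. Then \eqref{e:add}, \eqref{e:min}, and \eqref{e:IMS} give
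\[
c\,G(h)^2h\le Q((1-\eta)u)\le C\tau^{-2}G(r)^2r^de(s).
\]
By \eqref{e:slow}, $G(h)^2\ge c\,a(s')^{1/2}G(r)^2$. Hence $a(s')^{3/2}\le C\tau^{-2}e(s)$. Now \eqref{e:cacc} yields
\[
e(s'')\le C\tau^{-2}a(s')^\sigma e(s)\le C\tau^{-4}e(s)^{1+2\sigma/3}.
\]
Since $e(r/2)>0$, \eqref{e:DG} implies $e(r)\ge c$.
\end{proof}

\begin{lemma}\label{l:flux}
If $x\in\Gamma$, $r\le r_0$, and $B_{12r}(x)\subset B$, then
\[
|Z\cap B_r(x)|\ge cr^d\qquad\text{and}\qquad\mu(B_r(x))\approx G(r)r^{d-1}.
\]
\end{lemma}

\begin{proof}
The first estimate follows by comparing \eqref{e:key} with Lemma \ref{l:nondeg} at radius $r/4$. Next, with $\eta$ a cutoff for $B_r$ in $B_{2r}$, \eqref{e:cacc} gives
\[
\mu(B_r)\le-Q(u,\eta)\le Cr^{d-2}\sup_{B_{3r}}u\le CG(r)r^{d-1}.
\]

For the lower bound, let $v$ be the filling in $B_{r/2}(x)$. Lemma \ref{l:fill}(a), Lemma \ref{l:nondeg}, and the first estimate give $-Q(v)\ge cG(r)^2r^d$. Also $0\le v-u\le CG(r)r\,\eta'$, where $\eta'$ is a cutoff for $B_{r/2}$ in $B_r$. By \eqref{e:fillid} and $\mu\ge0$, we obtain $-Q(v)\le CG(r)r\,\mu(B_r)$.
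\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:holder} and Lemma \ref{l:gauge}, only (a)--(c) remain. The upper bound in (a) is \eqref{e:upper}. The lower bound follows from Lemma \ref{l:nondeg} in $B_{\delta(y)/2}(y)$ and Harnack's inequality.

The measure $\mu$ is carried by $\Gamma$. So by Lemma \ref{l:flux}, a maximal $s$-separated subset of $\Gamma\cap B_{r/2}(x)$, or of $\Gamma\cap B_{2r}(x)$, has cardinality comparable to
\begin{equation}\label{e:count}
(r/s)^{d-1}G(r)/G(s),\qquad 0<s\le r .
\end{equation}
This gives the volume estimate in (c). By \eqref{e:log}, it also shows that the Minkowski dimension is $d-1$. The Hausdorff dimension is at least $d-1$ by the mass distribution principle, because $\mu(B_s(y))\le Cs^{d-1}$.

For (b), Lemma \ref{l:nondeg} provides $y\in B_{r/2}(x)$ with $u(y)\ge cG(r)r$. By \eqref{e:upper}, $\delta(y)\ge cr$, which gives the interior ball. On the other side, $|Z\cap B_{r/2}(x)|\ge cr^d$, while (c) and \eqref{e:slow} give $|\{\delta<s\}\cap B_r(x)|\le C(s/r)^{3/4}r^d$. If $s$ is a small multiple of $r$, some $y\in Z\cap B_{r/2}(x)$ therefore has $\delta(y)\ge s$. This gives the exterior ball.
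\end{proof}

\section{Linear growth for almost every volume}\label{s:ae}

We now identify $G(0+)^2$, up to constants, with the multiplier $-\ell'(m)$. We then show that the multiplier obeys a one-sided reverse H\"older inequality.

\begin{proof}[Proof of Theorem \ref{t:ae}]
(a) The statements about $u$ follow from Theorem \ref{t:main}(a). If $G(0+)>0$, then Lemma \ref{l:flux} and a covering argument show that $\mu\approx\mathcal H^{d-1}$ on $\Gamma$. By Theorem \ref{t:main}(b), $\Gamma$ is the measure-theoretic boundary of $\Omega$ in $B$. Locally finite perimeter and rectifiability now follow from the theorems of Federer and De Giorgi \cite[Chapter 5]{EG}.

Suppose instead that $G(0+)=0$. By Theorem \ref{t:main}(b) and the relative isoperimetric inequality, each small ball of radius $s/2$ centered on $\Gamma$ carries perimeter at least $cs^{d-1}$. By \eqref{e:count}, the perimeter in $B_r(x)$ is at least $cr^{d-1}G(r)/G(s)$, which tends to infinity as $s\to0$.

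(b) Let $m\in\mathcal I$, and let $G$ be the gauge of any optimal eigenfunction of volume $m$. Normalize the competitors from Lemma \ref{l:exchange}(a), with $\rho=h/c_1$, and from Lemma \ref{l:spend}. For $h$ below a constant, this gives
\begin{equation}\label{e:value}
\ell(m-h)-\ell(m)\le CG(h)^2h,\qquad \ell(m)-\ell(m+h)\ge cG(h)^2h .
\end{equation}
So the nonincreasing function $\ell$ is locally Lipschitz. Put $w=-\ell'\ge0$. Wherever $w(m)$ exists, \eqref{e:value} gives $w(m)\approx G(0+)^2$, and
\begin{equation}\label{e:RH}
w(m)\le CG(h)^2\le\frac Ch\int_m^{m+h}w .
\end{equation}
It suffices to prove that $w>0$ a.e. Suppose that an interior point $m_*$ of $\mathcal I$ is a density point of $\{w=0\}$, and let $S(h)=\sup_{|m-m_*|<h}w$. By \eqref{e:RH}, for all small $h$,
\[
S(h)\le\frac Ch\,\big|\{w\ne0\}\cap(m_*-2h,m_*+2h)\big|\,S(2h)\le\frac14S(2h).
\]
Thus $S(h)=O(h^2)$. But \eqref{e:value} at $m_*$ and Lemma \ref{l:gauge} give $S(h)\ge c|\log h|^{-2\gamma}$, a contradiction.
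\end{proof}

\section{Optimal domains with a prescribed growth rate}\label{s:sharp}

In this section $G$ is a given gauge, and constants may depend on it. We first construct a snowflake map. Let $\T=\R/\mathbb Z$.

\begin{lemma}\label{l:map}
For each $\eps>0$ there is a homeomorphism $\Phi$ of $\T\times\R$, equal to the identity for $|y|\ge\eps/2$ and smooth for $y\ne0$, such that $\Phi(\T\times\{0\})$ has measure zero and
\[
|D\Phi(\vartheta,y)\zeta|\approx|\zeta|/G(|y|),\qquad 0<|y|\le\eps,\quad\zeta\in\R^2.
\]
\end{lemma}

\begin{proof}
Let $b=C_0$. We first find a smooth diffeomorphism $\psi$ of $\R^2$ that commutes with $\vartheta\mapsto\vartheta+1$, is the identity for $|y|\ge H$ for some $H$, and has $D\psi(\vartheta,0)\in b\,SO(2)$.

Choose $a>0$ so that the graph of $a\sin2\pi\vartheta$ has length $b$ over one period. Let $g(\vartheta)=(\tau(\vartheta),a\sin2\pi\tau(\vartheta))$ parametrize it with speed $b$. Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, $\chi(0)=1$, and $a|\chi'|<1$. The diffeomorphisms
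\[
(\vartheta,y)\mapsto\big(\vartheta+\chi(y)(\tau(\vartheta)-\vartheta),\,y\big),\qquad
(\vartheta,y)\mapsto\big(\vartheta,\,y+a\chi(y)\sin2\pi\vartheta\big),
\]
applied in this order, give a map $\psi^0$ with $\psi^0(\vartheta,0)=g(\vartheta)$. Since $\psi^0$ preserves orientation, we can write $D\psi^0(\vartheta,0)^{-1}g'(\vartheta)^\perp=(b_1(\vartheta),e^{b_2(\vartheta)})$, where $\perp$ is rotation by $\pi/2$. Let $\psi^1$ be the time-one flow of $y\chi(y)b_1\partial_\vartheta$, followed by that of $y\chi(y)b_2\partial_y$. It fixes the line $y=0$, and $\partial_y\psi^1=(b_1,e^{b_2})$ there. Then $\psi=\psi^0\circ\psi^1$ has the required properties.

Let $r_j=2^{-2^j}$ and $S_j=\{|y|\le Hr_j\}$, and fix $j_0\ge1$ with $Hr_{j_0}<\eps/2$. For $j\ge j_0-1$, let $P_j$ be the largest integer power of $b$ not exceeding $G(r_{j_0-1})/G(r_j)$. By \eqref{e:gauge}, $p_j:=P_j/P_{j-1}\in\{1,b\}$. Define $\psi_j(z)=r_j\psi(z/r_j)$ if $p_j=b$, and $\psi_j(z)=z$ otherwise. Each $\psi_j$ descends to $\T\times\R$, preserves $S_j$, and is the identity outside $S_j$. Put $\Phi_n=\psi_{j_0}\circ\dots\circ\psi_n$.

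In the chain rule for $D\Phi_n$ at a point of $S_n$, the factor $D\psi_j$ with $j<n$ is evaluated at a point of $S_{j+1}$. There it equals $p_j$ times a rotation, up to an error $O(r_{j+1}/r_j)=O(r_j)$. All factors and their inverses are uniformly bounded, and $\sum r_j<\infty$. Hence
\[
|D\Phi_n\zeta|\approx P_n|\zeta|\approx|\zeta|/G(r_n)\quad\text{in }S_n,\qquad\text{uniformly in } n.
\]
We have $\Phi_{n+1}=\Phi_n$ outside $S_{n+1}$, and $|\Phi_{n+1}-\Phi_n|\le Cb^nr_{n+1}$. So $\Phi_n$ converges uniformly to a map $\Phi$. The inverses $\Phi_n^{-1}$ are uniformly Lipschitz, so $\Phi$ is a homeomorphism. On $S_n\setminus S_{n+1}$ we have $\Phi=\Phi_n$ and $G(|y|)\approx G(r_n)$, which gives the derivative estimate. Finally, $|\Phi(S_n)|=|\Phi_n(S_n)|\le Cb^{2n}r_n\to0$.
\end{proof}

The following compactness lemma will give global minimality, both here and in Section \ref{s:higher}.

\begin{lemma}\label{l:stiff}
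Let $D\Subset B$ be open, with $|\partial D|=0$ and $\R^d\setminus\overline D$ connected. Let $A_0$ be bounded and uniformly elliptic in $D$, and fix $\lambda,\theta>0$. For each $n$, let $u_n\in H^1_0(D)$ have zero set $Z_n\subset B$. Let $A_n\ge\theta I$ equal $nI$ on $Z_n$, and equal $A_0$ in $D\setminus E_n$, where $Z_n\cap D\subset E_n$ and $|E_n|\to0$. Let $Q_n$ be the form associated with $A_n$ and $\lambda$, and assume $Q_n(u_n)=0$.

Suppose that $t_n\in\R$ and $w_n\in H^1_0(B)$ satisfy $\|\nabla w_n\|_2=1$, $Q_n(t_nu_n+w_n)\le0$, and
\begin{equation}\label{e:cross}
|t_nQ_n(u_n,w_n)|\le C\big(\|\nabla w_n\|_{L^2(Z_n)}+\|w_n\|_{L^q(Z_n)}\big).
\end{equation}
Then a subsequence of $w_n$ converges in $L^2$ to some $w\in H^1_0(B)\setminus\{0\}$ such that $w=0$ a.e.\ outside $D$ and $\int_DA_0\nabla w\cdot\nabla w\le\lambda\int w^2$.
\end{lemma}

\begin{proof}
Expanding $Q_n(t_nu_n+w_n)\le0$ gives
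\[
\int A_n\nabla w_n\cdot\nabla w_n\le\lambda\int w_n^2+C\big(\|\nabla w_n\|_{L^2(Z_n)}+\|w_n\|_{L^q(Z_n)}\big).
\]
The right side is bounded, so $\|\nabla w_n\|_{L^2(Z_n)}\to0$. Along a subsequence, $w_n\to w$ weakly in $H^1$ and strongly in $L^q$. Then $\nabla w=0$ in the connected set $\R^d\setminus\overline D$, so $w=0$ there. Consequently $\|w_n\|_{L^q(Z_n)}\to0$, and the right side tends to $\lambda\int w^2$. The left side is at least $\theta$, so $w\ne0$. Its lower limit is at least $\int_DA_0\nabla w\cdot\nabla w$, because $1_{D\setminus E_n}\nabla w_n\rightharpoonup\nabla w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
\emph{Step 1: the domain.} Let $\Omega_0\Subset B$ be a disk if $d=2$, and a thin tube around a round $(d-2)$-sphere if $d\ge3$. Its boundary is diffeomorphic to $\Sigma=\T$ or $\Sigma=\T\times S^{d-2}$, respectively. Let $u_0>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $\Omega_0$, with eigenvalue $\lambda$. By Hopf's lemma, for small $\eps$ there is a smooth collar $T:\Sigma\times[-\eps,\eps]\to B$ of $\partial\Omega_0$ such that $u_0(T(\omega,y))=y$ for $y\ge0$, and $u_0>\eps$ in the rest of $\Omega_0$.

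Let $\Phi$ from Lemma \ref{l:map} act on the $\T$ and $y$ variables, and put $F=T\circ\Phi$. Extended by the identity, $F\circ T^{-1}$ is a homeomorphism of $\R^d$. Let $\Omega$ be the image of $\Omega_0$, and let $m=|\Omega|$. Both $\Omega$ and $\R^d\setminus\overline\Omega$ are connected, and $|\partial\Omega|=0$. Define $u(F(\omega,y))=y$ for $0\le y\le\eps$, $u=u_0$ in the core $\{u_0>\eps\}$, and $u=0$ outside $\Omega$. With $J$ the Jacobian of $F$, Lemma \ref{l:map} gives
\begin{equation}\label{e:F}
J\approx G(|y|)^{-2},\qquad|\partial_yF|\approx G(|y|)^{-1},\qquad|\nabla u|\circ F\approx G(y)\quad(y>0).
\end{equation}
So $u$ is Lipschitz and belongs to $H^1_0(\Omega)$.

Let $g(t)=\int_0^tG^{-1}$, which is comparable to $t/G(t)$ by \eqref{e:slow}. The function $g(u)$ is Lipschitz, so $g(u)\le C\delta$. Following the curves $F(\omega,\cdot)$ shows that $\delta\le Cg(u)$. Thus $\delta\approx u/G(u)$ in $\Omega$. Then $G(\delta)\approx G(u)$ by \eqref{e:slow}, and $u\approx\delta G(\delta)$.

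\emph{Step 2: the coefficients.} Let $\xi_1(\omega)\dd\omega$ be the pullback of the measure $|\nabla u_0|\dd\mathcal H^{d-1}$ on $\{u_0=\eps\}$. For $0\le y\le\eps$, set
\[
\xi(\omega,y)=\xi_1(\omega)+\lambda\int_y^\eps y'J(\omega,y')\dd y'\approx1,
\]
and for $y>0$ define $X$ by $X\circ F=\xi\,\partial_yF/J$. By \eqref{e:F}, $|X|\approx|\nabla u|$ and $X\cdot\nabla u=\xi/J\approx|\nabla u|^2$. Therefore
\begin{equation}\label{e:A}
A=\frac{X\otimes X}{X\cdot\nabla u}+I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}
\end{equation}
is symmetric, bounded, and uniformly elliptic in $\{0<u<\eps\}$, and $A\nabla u=X$. Put $A=I$ in the core and $A=nI$ on $Z=B\setminus\Omega$, with $n$ to be chosen. The constants below do not depend on $n$.

For $w\in C_c^\infty(B)$, let $\tilde w=w\circ F$, which is absolutely continuous in $y$. Integrate by parts in the core and along the lines $\omega=\text{const}$. Since $\partial_y\xi=-\lambda yJ$, we get, for $0<s\le\eps$,
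\[
Q(u,w)=-\int_\Sigma\xi(\omega,0)\tilde w(\omega,0)\dd\omega=-\int_\Sigma\xi(\omega,0)\int_{-s}^0\partial_y\big[(1+y/s)\tilde w\big]\dd y\dd\omega .
\]
By \eqref{e:F} and density, it follows that
\begin{equation}\label{e:trace}
|Q(u,w)|\le C\int_Z\big(G(s)|\nabla w|+s^{-1}|w|\big)\dd x,\qquad w\in H^1_0(B).
\end{equation}
In particular, $Q(u)=0$.

\emph{Step 3: the cross term.} Let $v=tu+w$ with $V(v)\le m$, and put $h=|\Omega\cap\{v=0\}|$. Then $w$ is nonzero on a subset of $Z$ of measure at most $h$. Suppose $h>0$. Apply \eqref{e:trace} with $s=ch^{\sigma/4}$. Since $G(s)\le CG(h)$ and $h^{\sigma/2}/s\le CG(h)$, H\"older's inequality gives
\[
|Q(u,w)|\le Ch^{1/2}G(h)\big(\|\nabla w\|_{L^2(Z)}+\|w\|_{L^q(Z)}\big).
\]
On the other hand, $w=-tu$ and $\nabla w=-t\nabla u$ a.e.\ on $\Omega\cap\{v=0\}$. By \eqref{e:F} and \eqref{e:slow}, $|\{0<u<s'\}|\le C\sqrt{s'}$, which is at most $h/2$ for $s'=ch^2$. On $\{u\ge s'\}$ we have $u^2+|\nabla u|^2\ge cG(s')^2\ge cG(h)^2$. Hence $t^2hG(h)^2\le C\|\nabla w\|_2^2$, and so
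\begin{equation}\label{e:cross2}
|tQ(u,w)|\le C\|\nabla w\|_2\big(\|\nabla w\|_{L^2(Z)}+\|w\|_{L^q(Z)}\big).
\end{equation}
If $h=0$, the left side vanishes by \eqref{e:trace}.

\emph{Step 4: minimality.} We claim that for large $n$, every $v\in H^1_0(B)$ with $V(v)\le m$ and $Q(v)\le0$ is a multiple of $u$. This proves the theorem, after normalizing $u$.

If the claim fails along a sequence, write $v_n=t_nu+w_n$ with $w_n\perp u$ in $L^2$, scaled so that $\|\nabla w_n\|_2=1$. By \eqref{e:cross2}, Lemma \ref{l:stiff} applies with $D=\Omega$. It gives a nonzero $w\perp u$ with $Q(w)\le0$, in the space $\mathcal V$ of functions in $H^1_0(B)$ that vanish a.e.\ outside $\Omega$.

By \eqref{e:trace}, $Q(u,\cdot)=0$ on $\mathcal V$. Pairing $u$ with a nonnegative minimizer of the Rayleigh quotient on $\mathcal V$ shows that the minimum equals $\lambda$. So $w$ and $|w|$ are minimizers, and they solve $L\phi=\lambda\phi$ in the connected set $\Omega$. By Harnack's inequality, $w$ has a strict sign in $\Omega$. This contradicts $w\perp u$.
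\end{proof}

\section{Higher eigenvalues}\label{s:higher}

\subsection{The second eigenvalue}
Here we work with two ground states, and constants may depend on them. Improving one of them may harm the other. We show that the harm can be repaired at a polynomial cost, and that this suffices.

\begin{proof}[Proof of Theorem \ref{t:higher}(a)]
Call $v_1,v_2\in H^1_0(B)$ a \emph{pair} if $v_1v_2=0$. Let $\lambda^*$ be the infimum of $\max_i\E(v_i)$ over $L^2$-normalized pairs with $V(v_1)+V(v_2)\le m$. Every set in $\mathcal C_m$ has $\lambda_2^A\ge\lambda^*$. To see this, use the positive and negative parts of a second eigenfunction or, if it has a sign, use it together with a nonnegative first eigenfunction.

The infimum is attained at a pair $(u_1,u_2)$. Replace $u_i$ by a nonnegative minimizer of $\E$ among normalized functions vanishing a.e.\ on $\{u_i=0\}$. Then $u_i$ is a ground state with eigenvalue at most $\lambda^*$. Denote its form, zero set, and measure by $Q_i$, $Z_i$, and $\mu_i$. By minimality,
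\begin{equation}\label{e:pair}
\text{no pair with } V(v_1)+V(v_2)\le m \text{ has both } Q_1(v_1)<0 \text{ and } Q_2(v_2)<0 .
\end{equation}
It suffices to prove that $u_1$ and $u_2$ are continuous in $B$. Indeed, $\{u_1+u_2>0\}$ is then an open set with $\lambda_2^A\le\lambda^*$, and we can enlarge it to have measure $m$.

By symmetry, consider $u_1$. Fix $x\in B$, let $M(r)=\sup_{B_r(x)}u_1$, and suppose that $M(0+)>0$. We will show that $|Z_1\cap B_r(x)|=0$ for some $r>0$. Then $u_1$ is continuous near every such $x$, and tends to zero at all other points.

\emph{Step 1: repairing $u_2$.} For each $i$, there are infinitely many points all of whose neighborhoods meet both $Z_i$ and $B\setminus Z_i$ in positive measure. This is because $B$ minus a finite set is connected. So we can choose disjoint balls $D_0,D_1,D_2\subset B$ of radius at most $R$, with $D_0$ centered at $x$, such that the concentric ball $\frac13D_i$ is balanced for $u_i$, $i=1,2$, with some $\kappa>0$.

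By Harnack's inequality, $\mu_2(\frac13D_2)>0$. Hence for each small $\rho$ there is $y$ with $B_{3\rho}(y)\subset D_2$ and $\mu_2(B_\rho(y))\ge c\rho^d$. With $\eta$ as in Lemma \ref{l:cut}, let $\psi=\min(u_1,\rho\eta)$ and $\phi=\rho\eta-\psi$. For $t>0$, the functions $u_1-\psi$ and $u_2+t\phi$ form a pair, whose total volume is at most $m+C\rho^d$. By \eqref{e:cut}, both $Q_1(u_1-\psi)$ and $\E(\phi)$ are at most $C\rho^{d-1}$. Since $\psi u_2=0$, we have $Q_2(u_2,\phi)=\rho\,Q_2(u_2,\eta)\le-c\rho^{d+1}$. Taking $t$ to be a small multiple of $\rho^2$ gives $Q_2(u_2+t\phi)\le-c\rho^{d+3}$.

Now let $(w_1,w_2)$ be a pair equal to $(u_1,u_2)$ outside $D_0$. Assume that $V(w_1)+V(w_2)\le m+h$ and $Q_2(w_2)\le g$, with $h,g\ge0$ small. Perform the modification above in $D_2$, with $c\rho^{d+3}>g$. Then use Lemma \ref{l:cut} to free volume $h+C\rho^d$ from $u_1$ in $D_1$. By \eqref{e:pair}, $Q_1(w_1)\ge-C(h+\rho^{d-1})$. Letting $c\rho^{d+3}\downarrow g$, we get
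\begin{equation}\label{e:repair}
-Q_1(w_1)\le C(h+g^\beta),\qquad\beta=\frac{d-1}{d+3}.
\end{equation}
If $\|w_1\|_2\le C$, then \eqref{e:repair} is trivially true for larger $g$ as well.

\emph{Step 2: $u_2$ is flat at $x$.} The weak Harnack inequality \cite[Theorem 8.18]{GT} for $M(4r)-u_1$ gives
\[
M(4r)\,r^{-d}|Z_1\cap B_{2r}(x)|\le C\big(M(4r)-M(r)+r^2\big)\to0\qquad\text{as } r\to0.
\]
Since $\{u_2>0\}\subset Z_1$, \eqref{e:cacc} implies $\int_{B_r}u_2^2=o\big(\int_{B_{2r}}u_2^2\big)$. Hence $\int_{B_r}u_2^2=O(r^N)$ for every $N$.

\emph{Step 3: iteration.} Fix a small $r$, and let $z(s)=r^{-d}|Z_1\cap B_s(x)|$. For $2r\le s'<s\le4r$, put $\tau=(s-s')/r$ and $s_j=s'+j(s-s')/3$. Let $w_1$ be the filling of $u_1$ in $B_{s_1}$. Let $w_2=(1-\eta)u_2$, where $\eta$ is a cutoff for $B_{s_1}$ in $B_{s_2}$. These form a pair, and we may take $h=r^dz(s)$ in \eqref{e:repair}.

Fix an integer $n\ge1/(\sigma\beta)$. Use \eqref{e:IMS}, and then \eqref{e:cacc} $n$ times between the radii $s_2$ and $s$:
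\[
Q_2(w_2)\le C(\tau r)^{-2}\int_{B_{s_2}}u_2^2\le C\tau^{-2-2n}z(s)^{n\sigma}r^{-2}\int_{B_{4r}}u_2^2=:g .
\]
By Step 2, $g^\beta\le C\tau^{-p'}r^dz(s)$ for some $p'>0$. Now \eqref{e:repair} and Lemma \ref{l:fill}(a) give
\[
z(s')^{1-\sigma}\le Cr^2\tau^{-2p-p'}z(s),
\]
with $C$ independent of $r$. For small $r$, \eqref{e:DG} yields $z(2r)=0$.
\end{proof}

\subsection{Nonexistence for $k\ge3$}
The optimal set will be a ball with a dense family of holes along a nodal sphere. The holes have small capacity, but an open set that avoids them must avoid the whole sphere.

\begin{proof}[Proof of Theorem \ref{t:higher}(b)]
\emph{Step 1: a radial $k$th eigenfunction.} Let $D\Subset B$ be a ball, which we center at $0$. Let $u_0$ be the second radial Dirichlet eigenfunction of $-\Delta$ in $D$, with eigenvalue $\lambda$. Its nodal set is a sphere $\Sigma$, and $u_0^2+|\nabla u_0|^2\ge c$ in $D$. For a function $a\approx1$ on $S^{d-1}$, put
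\[
A_0=e_r\otimes e_r+a(x/|x|)(I-e_r\otimes e_r),\qquad e_r=x/|x|.
\]
Then $A_0\nabla u_0=\nabla u_0$. We choose $a$ so that
\begin{equation}\label{e:gap}
\lambda_{k-1}^{A_0}(D)<\lambda=\lambda_k^{A_0}(D)<\lambda_{k+1}^{A_0}(D).
\end{equation}
Let $0=\nu_0<\nu_1\le\cdots$ be the eigenvalues of the form $\int_{S^{d-1}}a|\nabla f|^2$. By separation of variables, the spectrum in $D$ consists of the numbers $\Lambda_i(\nu_j)$, $i\ge1$, $j\ge0$. Here $\Lambda_i(\nu)$ is the $i$th radial eigenvalue of $-\Delta+\nu/|x|^2$. It is continuous, strictly increasing, and unbounded in $\nu$, and $\Lambda_2(0)=\lambda$. Let $\nu^*>0$ solve $\Lambda_1(\nu^*)=\lambda$. Then \eqref{e:gap} holds if $\nu_{k-2}<\nu^*<\nu_{k-1}$. Since we may multiply $a$ by a constant, it is enough to arrange that $\nu_{k-2}<\nu_{k-1}$.

To do this, cut $S^{d-1}$ into $k-1$ connected regions by disjoint smooth hypersurfaces (points, if $d=2$). Let $a=\varsigma^2$ within distance $\varsigma$ of the cuts, and $a=1$ elsewhere. Cutoffs of the regions show that $\nu_{k-2}\le C\varsigma$. If $f$ has mean zero on each component of $\{a=1\}$, then $\int f^2\le C\int a|\nabla f|^2$. This follows from the Poincar\'e and trace inequalities in those components and integration across the strips. So $\nu_{k-1}\ge c$, and we fix $\varsigma$ small. Let $\phi_1,\dots,\phi_{k-1}$ be the first $k-1$ eigenfunctions of $A_0$ in $D$, chosen orthonormal. They are bounded.

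\emph{Step 2: the holes.} Near $\Sigma$, use coordinates $x=T(\omega,y)$, where $\omega=x/|x|$ and $y=u_0(x)\in[-\eps,\eps]$. Then $\dd x=J(y)\dd\omega\dd y$ and $\nabla u_0=\xi_0(y)\partial_yT/J$, where $\xi_0>0$ and $\xi_0'=-\lambda yJ$. Let $\{\omega_j\}$ be dense in $S^{d-1}$. For radii $\varrho_j=\varrho_{j,n}>0$, set
\[
f(\omega)=\sup_j(\varrho_j-|\omega-\omega_j|)_+,\qquad H=\{T(\omega,y):|y|\le f(\omega)\}.
\]
The set $H\setminus\Sigma$ lies in the open set $O_n=\bigcup_jB_{C\varrho_j}(T(\omega_j,0))$. Points have zero capacity, so we can choose the radii such that $\sum_j\varrho_{j,n}\to0$ as $n\to\infty$, and such that there are functions $0\le\eta_n\le1$ with $\eta_n=1$ on $O_n$ and $\|\eta_n\|_{H^1}\to0$.

For large $n$, let $u=u_n$ equal $u_0$ outside the collar $\{|y|<\eps\}$, and
\[
u=\frac{\eps}{\eps-f(\omega)}\,\sgn(y)\,(|y|-f(\omega))_+
\]
inside it. Then $u$ is Lipschitz, $|u-u_0|\le f$ in the collar, and the zero set of $u$ in $B$ is $Z=H\cup(B\setminus D)$. Set $m=V(u)$. For $\pm y\ge f(\omega)$, define
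\[
\xi(\omega,y)=\xi_0(y)-\lambda\int_{\pm\eps}^y\big(u(T(\omega,y'))-y'\big)J(y')\dd y',\qquad X=\xi\,\partial_yT/J .
\]
Thus $\partial_y\xi=-\lambda uJ$ and $\xi=\xi_0+O(f(\omega))$. In the collar minus $H$, the quantities $|X|$, $|\nabla u|$, and $X\cdot\nabla u$ are all comparable to $1$, uniformly in $n$.

Define $A=A_n$ by \eqref{e:A} where $0<f(\omega)<|y|<\eps$. Put $A=nI$ on $Z$, and $A=A_0$ elsewhere. Then $A\nabla u=X$ a.e.\ in the collar minus $H$. The matrices $A_n$ are uniformly elliptic and uniformly bounded off $Z$, and they differ from $A_0$ on a subset of $D$ whose measure tends to zero.

For smooth $w$ and $\tilde w=w\circ T$, integration by parts gives
\[
Q(u,w)=\int_{\partial D}w\,\partial_ru_0\dd\mathcal H^{d-1}+\int_{S^{d-1}}\big[(\xi\tilde w)(\omega,-f)-(\xi\tilde w)(\omega,f)\big]\dd\omega .
\]
We have $|\xi(\omega,f)-\xi(\omega,-f)|\le Cf$, so the bracket is bounded by $C\int_{-f}^f(|\partial_y\tilde w|+|\tilde w|)\dd y$. Using also the trace inequality outside $D$, we obtain
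\begin{equation}\label{e:trace2}
|Q(u,w)|\le C\int_Z(|\nabla w|+|w|)\dd x,\qquad w\in H^1_0(B),
\end{equation}
with $C$ independent of $n$. In particular, $Q(u)=0$.

\emph{Step 3: for large $n$, every $\Omega'\in\mathcal C_m$ has $\lambda_k^A(\Omega')>\lambda$.} Suppose that $\lambda_k^A(\Omega')\le\lambda$. Then $Q\le0$ on a $k$-dimensional subspace of $H^1_0(\Omega')$. For $v$ in this subspace, write $v=tu+w$ with $w\perp u$. We can choose $v\ne0$ so that also $w\perp\phi_1,\dots,\phi_{k-1}$.

Let $h=|\{u\ne0\}\cap\{v=0\}|$. Since $u^2+|\nabla u|^2\ge c$ a.e.\ off $Z$, we have $t^2h\le C\|\nabla w\|_2^2$. Also $w$ is nonzero on a subset of $Z$ of measure at most $h$. Together with \eqref{e:trace2}, these facts give \eqref{e:cross2}. Suppose that $w\ne0$ for arbitrarily large $n$. Then Lemma \ref{l:stiff} produces a nonzero function in $H^1_0(D)$, orthogonal to $\phi_1,\dots,\phi_{k-1},u_0$, whose Rayleigh quotient for $A_0$ is at most $\lambda$. This contradicts \eqref{e:gap}.

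So for large $n$ we have $w=0$, and $u\in H^1_0(\Omega')$. Since $V(u)=m$, it follows that $|\Omega'\cap Z|=0$. Because $\{f>0\}$ is dense, every neighborhood of a point of $Z$ meets $Z$ in positive measure. As $\Omega'$ is open, we conclude that $\Omega'\subset\{u>0\}\cup\{u<0\}$. These two open sets are disjoint and connected. By \eqref{e:trace2}, $|u|$ is a positive eigenfunction in each, so $\lambda$ is the first eigenvalue of each and is simple. Therefore $\lambda_k^A(\Omega')\ge\lambda_3^A(\{u\ne0\})>\lambda$, a contradiction.

\emph{Step 4: for large $n$, $\inf_{\mathcal C_m}\lambda_k^A\le\lambda$.} The functions $(1-\eta_n)\phi_j$ vanish a.e.\ on $Z$ and converge to $\phi_j$ in $H^1$. By \eqref{e:gap}, for large $n$ they span a $(k-1)$-dimensional space on which $Q$ is negative definite. By \eqref{e:trace2}, they are $Q$-orthogonal to $u$. So together with $u$ they span a $k$-dimensional space $\mathcal W$ on which $Q\le0$. Fix such an $n$.

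For $\tau>0$, let $D_\tau=D\setminus(H\cap\{|y|\ge\tau\})$. The removed set is a compact subset of $O_n$ on which $u=0$, so $\mathcal W\subset H^1_0(D_\tau)$. Also $|D_\tau|\downarrow m$ as $\tau\to0$. Intersect $D_\tau$ with a ball concentric with $D$ to obtain $\Omega_\tau\in\mathcal C_m$. These balls exhaust $D$ as $\tau\to0$. Hence, for any $\zeta\in C_c^\infty(D)$, we have $\zeta\mathcal W\subset H^1_0(\Omega_\tau)$ for small $\tau$. By Hardy's inequality, $\zeta$ can be chosen so that multiplication by $\zeta$ is as close to the identity on $\mathcal W$ as we wish, in the $H^1$ norm. Thus $\limsup_{\tau\to0}\lambda_k^A(\Omega_\tau)\le\lambda$.

Steps 3 and 4 show that the infimum of $\lambda_k^A$ over $\mathcal C_m$ equals $\lambda$ and is not attained.
\end{proof}

\end{document}
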